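\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\closure}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sep}{\mathrm{sep}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\title[Fine Selmer groups over function fields via cocycles]
{A cocycle proof of the cofiniteness of fine Selmer groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


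\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ghosh--Ray--Suzuki
on the function field analogue of Conjecture A of Coates--Sujatha.
The proof uses Galois cocycles, reduction of points
and the finiteness of the number of unramified $\Z / p \Z$-covers of a curve.
We also recover their results for $p$-adic Lie extensions,
where finite generation is obtained without assuming
that the Galois group is pro-$p$ or has no $p$-torsion.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:intro}

Conjecture A of Coates--Sujatha \cite[Section 3]{CS05} predicts that
the fine Selmer group of an elliptic curve
over the cyclotomic $\Z_{p}$-extension of a number field
is cofinitely generated over $\Z_{p}$.
Its analogue in characteristic $p$ was proved
by Ghosh--Jha--Shekhar \cite[Theorem 3.7]{GJS22} for ordinary elliptic curves
and by Ghosh--Ray--Suzuki \cite{GRS24} for arbitrary abelian varieties.
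The purpose of this paper is to prove the latter result more simply,
along the lines of the classical proof of the weak Mordell--Weil theorem.

Fix a finite field $k$ of characteristic $p$,
and let $K$ be the function field of
a proper smooth geometrically connected curve $X / k$.
Write $k_{\infty}$ for the $\Z_{p}$-extension of $k$ and put $K_{\infty} = K k_{\infty}$.
Fix an abelian variety $A / K$ and a finite set $S$ of places of $K$
outside which $A$ has good reduction.
Write $\mathcal{A}$ for the abelian scheme over $U = X \setminus S$ extending $A$.
The fine Selmer group is
\[
	R^{S}(A / K_{\infty})
	=
	\Ker \Bigl(
		H^{1}(K_{\infty}, A[p^{\infty}])
		\to
		\prod_{w \mid S} H^{1}(K_{\infty, w}, A[p^{\infty}])
		\times
		\prod_{w \nmid S} H^{1}(K_{\infty, w}, A)
	\Bigr),
\]
where $w$ runs over the places of $K_{\infty}$ and the cohomology is fppf.%
\footnote{
	We take $K_{\infty, w}$ to be the completion.
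	One may equally take the union of the completions of the finite layers:
	the proofs below are unchanged if a completion is replaced by
	a henselian subfield containing the function field.
}
Put
\[
	M = A(K^{\sep})[p^{\infty}].
\]
The Galois module $M[p]$ defines a finite \'etale subgroup scheme of $A[p]$.
Its schematic closure in $\mathcal{A}[p]$ is denoted by $\mathcal{A}[p]^{\natural}$.
This is finite over $U$, and it is \'etale once $S$ is sufficiently large.
The following are \cite[Theorems 1.1 and 1.2, Corollary 1.3]{GRS24}:

\begin{theorem} \label{thm:main}
Suppose that $S$ is non-empty and that $\mathcal{A}[p]^{\natural} \to U$ is \'etale.
\begin{enumerate}
	\item \label{it:cofinite}
		The group $R^{S}(A / K_{\infty})[p]$ is finite.
		Equivalently, the Pontryagin dual $R^{S}(A / K_{\infty})^{\vee}$
		is a finitely generated $\Z_{p}$-module.
	\item \label{it:indep}
		The group $R^{S}(A / K_{\infty})$ does not change
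		when $S$ is replaced by a larger finite set of places.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:exponent}
If $S$ is non-empty and $p^{n} M = 0$ for some $n \ge 0$,
then $p^{n} R^{S}(A / K_{\infty}) = 0$.
\end{theorem}

\begin{corollary}
Suppose that $S$ is non-empty.
Then $R^{S}(A / K_{\infty})$ has finite exponent if $M$ is finite,
is finite if in addition $\mathcal{A}[p]^{\natural} \to U$ is \'etale,
and vanishes if $M[p] = 0$.
\end{corollary}

The corollary is immediate from the two theorems, whose proof has three steps.
A single place of $S$ forces every fine Selmer class
to be given by a Galois cocycle with values in $M$.
At the places outside $S$, reduction is injective on $M$,
so this cocycle vanishes on inertia.
Finally, the cocycles killed by $p$ are, up to finite groups,
unramified homomorphisms on the Galois group of one fixed function field.

The proof in \cite{GRS24} constructs, for each $n$,
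a quasi-finite flat group scheme over $X$
from the separable points of $A[p^{n}]$,
and identifies the fine Selmer group of level $p^{n}$ with its cohomology
by means of fppf cohomology with supports.
It then shows by induction on $n$ that these group schemes are \'etale,
compares the levels $p$ and $p^{\infty}$,
applies the finiteness theorem for constructible sheaves,
and descends from $\closure{k}$ to $k_{\infty}$.
We need none of these steps.
The induction is replaced by the fact that
a homomorphism on $M$ is injective as soon as it is injective on $M[p]$.
The comparison of levels disappears because we bound the group of cocycles
instead of the group of their classes.
The only global input is the theorem of Hasse--Witt \cite{HW36}
that a curve has finitely many unramified $\Z / p \Z$-covers.
Some such input is unavoidable: for a constant ordinary elliptic curve
over an algebraically closed base field,
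the cofiniteness statement is exactly this finiteness.

The method also applies to $p$-divisible groups (Remark \ref{rem:pdiv}).
In Theorems \ref{thm:lie} and \ref{thm:liefinite}
we deduce the results of \cite[Section 7]{GRS24} on $p$-adic Lie extensions,
with fewer assumptions on the Galois group.
We do not reprove the cohomological description of $R^{S}$
for non-\'etale $\mathcal{A}[p]^{\natural}$,
which is used in \cite[Example 6.1]{GRS24} to show that
the \'etaleness assumption cannot be dropped.

The ingredients of our argument have the following origins.
The first step is due to Gonz\'alez-Avil\'es--Tan \cite[Main Theorem]{GAT12}
for finite group schemes over global function fields.
The torsor argument by which we prove it is that of
Demarche--Harari \cite[proof of Proposition 4.10]{DH19}
and \cite[Proposition 2.1]{GRS24}.
The second step is the inertia argument of
\cite[Chapter VIII, Section 1 and Chapter X, Section 4]{Sil09},
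usually applied to torsion of order prime to the residue characteristic.
The resulting description of $R^{S}$ (Proposition \ref{prop:compare})
is a Galois-theoretic form of the one in \cite[Proposition 4.3 (2)]{GRS24}.
Bounding fine Selmer groups by unramified extensions of a division field
goes back to \cite[Theorem 3.4]{CS05}; see also Lim--Murty \cite{LM16}.
Related results over function fields were obtained by A.~Ray
for Drinfeld modules \cite{Ray23}
and for $\ell$-adic sheaves with $\ell \ne p$ \cite{Ray26},
where independence of $S$ comes, as it does here,
from the Galois groups of the residue fields.

A $p$-primary torsion abelian group $N$ is said to be
\emph{of cofinite type} if $N[p]$ is finite,
that is, if $N^{\vee}$ is finitely generated over $\Z_{p}$.
This property passes to subgroups, quotients and extensions,
and $M$ has it.
All cocycles and homomorphisms on profinite groups are continuous.


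\section{Some facts about separable points}
\label{sec:points}

We keep the notation of Section \ref{sec:intro},
except that $k$ is now any perfect field of characteristic $p$ such that
\begin{equation} \label{eq:field}
	\Gal(\closure{k} / k) \text{ is procyclic of order prime to } p.
\end{equation}
The field $k_{\infty}$ of Section \ref{sec:intro} is an example,
and so is any algebraically closed field of characteristic $p$.
Define $R^{S}(A / K)$ by the formula of Section \ref{sec:intro}
with $K$ in place of $K_{\infty}$.

Write $G_{E} = \Gal(E^{\sep} / E)$ for a field $E$.
For each place $v$ of $K$, choose an embedding $K^{\sep} \subset K_{v}^{\sep}$.
It identifies $G_{K_{v}}$ with a decomposition group $D_{v} \subset G_{K}$,
whose inertia subgroup we call $I_{v}$.
By \eqref{eq:field}, the order of $D_{v} / I_{v}$ is prime to $p$.

For a commutative group scheme $B$ of finite type over a field $E$,
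there is the inflation-restriction sequence
\begin{equation} \label{eq:infres}
	0 \to H^{1}(G_{E}, B(E^{\sep})) \to H^{1}(E, B) \to H^{1}(E^{\sep}, B),
\end{equation}
exact and functorial in $B$ and $E$
(\cite[Chapter III, Theorem 2.20, Remark 2.21]{Mil80}).
It says that torsors having a point $P$ over $E^{\sep}$
are classified by the cocycles $\sigma \mapsto \sigma P - P$.
Taking $B = A[p^{n}]$ and passing to the limit,
we regard $H^{1}(G_{K}, M)$ as a subgroup of $H^{1}(K, A[p^{\infty}])$.

\begin{proposition} \label{prop:separable}
For every place $v$ of $K$, we have
\[
	\Ker \bigl( H^{1}(K, A[p^{\infty}]) \to H^{1}(K_{v}, A[p^{\infty}]) \bigr)
	=
	\Ker \bigl( H^{1}(G_{K}, M) \to H^{1}(D_{v}, M) \bigr).
\]
\end{proposition}

\begin{proof}
The extension $K_{v} / K$ is separable,
because a uniformizer $t \in K$ at $v$ satisfies
$K^{1 / p} = K(t^{1 / p})$ and is not a $p$-th power in $K_{v}$.
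So the elements of $K_{v}^{\sep}$ algebraic over $K$ lie in $K^{\sep}$,
and $T(K_{v}^{\sep}) = T(K^{\sep})$ for every finite $K$-scheme $T$.

A class in the left-hand side is represented, for large $n$,
by an $A[p^{n}]$-torsor $T$ with a $K_{v}$-point.
Then $T$ has a $K^{\sep}$-point, so the class lies in $H^{1}(G_{K}, M)$.
Taking instead $T = A[p^{n}]$, we get $A(K_{v}^{\sep})[p^{\infty}] = M$.
Thus $H^{1}(D_{v}, M)$ injects into $H^{1}(K_{v}, A[p^{\infty}])$
by \eqref{eq:infres}, and the two kernels agree.
\end{proof}

The \'etaleness assumption enters only through the next proposition.

\begin{proposition} \label{prop:inertia}
Suppose that $\mathcal{A}[p]^{\natural} \to U$ is \'etale.
Let $v \notin S$, $\sigma \in I_{v}$ and $P \in A(K_{v}^{\sep})$.
If $\sigma P - P \in M$, then $\sigma P = P$.
In particular, $I_{v}$ acts trivially on $M$.
\end{proposition}

\begin{proof}
Let $\Order$ be the valuation ring of $K_{v}^{\sep}$,
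with residue field $\closure{k}$.
As $\mathcal{A}$ is proper, we have a reduction homomorphism
$A(K_{v}^{\sep}) = \mathcal{A}(\Order) \to \mathcal{A}(\closure{k})$.
An element of $M[p]$ extends to an $\Order$-point of
the finite $U$-scheme $\mathcal{A}[p]^{\natural}$.
The zero section of this scheme is open by \'etaleness,
so the point is zero if its reduction is zero.
Hence reduction is injective on $M[p]$, and therefore on $M$.
Since $\sigma$ acts trivially on the residue field,
$\sigma P - P$ reduces to zero, and the claim follows.
\end{proof}


\section{Fine Selmer groups and Galois cocycles}
\label{sec:cocycles}

We continue to assume \eqref{eq:field}.
For a discrete $G_{K}$-module $N$, put
\[
	\Sha^{1}(K, N)
	=
	\Ker \Bigl( H^{1}(G_{K}, N) \to \prod_{\text{all } v} H^{1}(D_{v}, N) \Bigr).
\]
This does not depend on the choice of each $D_{v}$ within its conjugacy class.

\begin{proposition} \label{prop:compare}
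Suppose that $S$ is non-empty. Then $R^{S}(A / K) \subset H^{1}(G_{K}, M)$.
If moreover $\mathcal{A}[p]^{\natural} \to U$ is \'etale, then
\[
	R^{S}(A / K) = \Sha^{1}(K, M).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:separable},
any element of $R^{S}(A / K)$ is the class of a cocycle $c \colon G_{K} \to M$
that is a coboundary on $D_{v}$ for each $v \in S$.
This gives the first statement.

Now assume \'etaleness and let $v \notin S$.
The class of $c$ vanishes in $H^{1}(K_{v}, A)$.
By \eqref{eq:infres}, there is a point $P \in A(K_{v}^{\sep})$
with $c(\sigma) = \sigma P - P$ for all $\sigma \in D_{v}$.
Proposition \ref{prop:inertia} shows that $c$ vanishes on $I_{v}$.
So the class of $c|_{D_{v}}$ comes from $H^{1}(D_{v} / I_{v}, M)$,
which is zero because $D_{v} / I_{v}$ has order prime to $p$.
This proves $R^{S}(A / K) \subset \Sha^{1}(K, M)$.
Conversely, an element of $\Sha^{1}(K, M)$ vanishes in
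$H^{1}(K_{v}, A[p^{\infty}])$ for every $v$,
so it satisfies all the local conditions.
\end{proof}

To bound $\Sha^{1}$, we use the following theorem of Hasse--Witt \cite{HW36}.
If $F$ is the function field of a proper smooth connected curve $Y$ of genus $g$
over $\closure{k}$,
then there are at most $p^{g}$ everywhere unramified homomorphisms
$G_{F} \to \Z / p \Z$.
(By Artin--Schreier theory, they form the Frobenius-fixed part of
the $g$-dimensional space $H^{1}(Y, \Order_{Y})$;
see \cite[Chapter III, Section 4]{Mil80}.)

\begin{proposition} \label{prop:finite}
Let $N$ be a discrete $G_{K}$-module of cofinite type
on which $I_{v}$ acts trivially for all $v \notin S$.
Then $\Sha^{1}(K, N)$ is of cofinite type.
\end{proposition}

\begin{proof}
Let $Z$ be the group of cocycles $G_{K} \to N$
whose classes belong to $\Sha^{1}(K, N)$.
It is a $p$-primary torsion group with $\Sha^{1}(K, N)$ as a quotient,
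so it suffices to prove that $Z[p]$ is finite.
The cocycles in $Z[p]$ take values in the finite module $N[p]$.
Let $F$ be the finite extension of $K \closure{k}$ cut out by $N[p]$.
Restriction to $G_{F}$ gives a homomorphism
\[
	\rho \colon Z[p] \to \Hom(G_{F}, N[p]).
\]

A cocycle in the kernel of $\rho$ factors through $\Gal(F / K)$.
This group is topologically finitely generated by \eqref{eq:field},
and a cocycle is determined by its values on generators.
So the kernel of $\rho$ is finite.

For each place $w$ of $F$, choose an inertia group $I_{w} \subset G_{F}$.
Every element of $Z$ restricts to a coboundary on $I_{w}$,
and these coboundaries form a group isomorphic to $N / N^{I_{w}}$.
This group is of cofinite type, and it is zero unless $w$ lies over $S$.
Restriction to the groups $I_{w}$ therefore maps the image of $\rho$ to
the finite group
\[
	\bigoplus_{w \mid S} (N / N^{I_{w}})[p],
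\]
with kernel consisting of everywhere unramified homomorphisms $G_{F} \to N[p]$.
There are finitely many of these by Hasse--Witt.
So the image of $\rho$ is finite as well.
\end{proof}

The hypotheses of Theorems \ref{thm:main} and \ref{thm:exponent}
are preserved when $S$ is enlarged.
They are also preserved by constant field extensions
and by finite separable extensions of $K$,
since $M$ stays the same and schematic closure commutes with flat base change.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exponent}]
Apply the above to the function field $K_{\infty}$ over $k_{\infty}$.
The inclusion $R^{S}(A / K_{\infty}) \subset H^{1}(G_{K_{\infty}}, M)$
of Proposition \ref{prop:compare} gives Theorem \ref{thm:exponent}.
Under the hypotheses of Theorem \ref{thm:main}, the same proposition gives
$R^{S}(A / K_{\infty}) = \Sha^{1}(K_{\infty}, M)$.
The right-hand side does not involve $S$, which proves \eqref{it:indep}.
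It is of cofinite type by Propositions \ref{prop:inertia} and \ref{prop:finite},
which proves \eqref{it:cofinite}.
\end{proof}

\begin{remark} \label{rem:pdiv}
In \cite[Section 4]{GRS24}, an arbitrary $p$-divisible group $\mathcal{G}$ over $U$
is allowed in place of $\mathcal{A}[p^{\infty}]$.
Then $M = \mathcal{G}(K^{\sep})$,
and the condition at $v \notin S$ is that, for large $n$,
the class comes from a $\mathcal{G}[p^{n}]$-torsor $\mathcal{T}$
over the ring of integers of $K_{v}$.
Our proof applies with one change.
In Proposition \ref{prop:compare}, take $P$ in $\mathcal{T}(K_{v}^{\sep})$.
Since $\mathcal{T}$ is finite, $P$ has a reduction,
which is also that of $\sigma P$ for $\sigma \in I_{v}$.
So $c(\sigma) = \sigma P - P$ reduces to zero.
If $\mathcal{G}[p]^{\natural}$ is \'etale, then reduction is injective on $M$
as in Proposition \ref{prop:inertia}, and $c$ again vanishes on $I_{v}$.
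\end{remark}


\section{%
	\texorpdfstring{Passage to $p$-adic Lie extensions}
	{Passage to p-adic Lie extensions}
}
\label{sec:lie}

This section is not needed for the theorems of Section \ref{sec:intro}.
It follows the usual control argument, as in \cite[Lemma 3.2]{CS05}.
We use two standard facts about a compact $p$-adic Lie group $\Delta$.
\begin{enumerate}
	\item[(a)]
		If $N$ is a discrete $\Delta$-module of cofinite type,
		then every $H^{i}(\Delta, N)$ is of cofinite type.
		Indeed, $\Z_{p}[[\Delta]]$ is noetherian (\cite[V.2.2.4]{Laz65}),
		so $\Z_{p}$ has a resolution by free modules of finite rank,
		and $H^{i}(\Delta, N)$ is a subquotient of some $N^{r}$.
	\item[(b)]
		If $\Delta$ is pro-$p$ and $N$ is a discrete $p$-primary $\Delta$-module
		with $N^{\Delta}$ of cofinite type,
		then $N^{\vee}$ is finitely generated over $\Z_{p}[[\Delta]]$.
		This is Nakayama's lemma for compact modules (\cite[Section 3]{BH97}).
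\end{enumerate}

For a Galois extension $L / K$, let $R^{S}(A / L)$ be
the direct limit of the groups $R^{S}(A / L')$,
where $L' \subset L$ is finite over $K$.
We first let $k$ be as in \eqref{eq:field}.

\begin{theorem} \label{thm:lie}
Suppose that
\begin{itemize}
	\item
		$\Gamma = \Gal(L / K)$ is a $p$-adic Lie group,
	\item
		only finitely many places of $K$ ramify in $L$, and
	\item
		$S$ is non-empty and $\mathcal{A}[p]^{\natural} \to U$ is \'etale.
\end{itemize}
Then:
\begin{enumerate}
	\item \label{it:liefg}
		The $\Z_{p}[[\Gamma]]$-module $R^{S}(A / L)^{\vee}$ is finitely generated.
	\item \label{it:lieindep}
		Enlarging the finite set $S$ does not change $R^{S}(A / L)$.
	\item \label{it:lieexp}
		If $p^{n} M = 0$, then $p^{n} R^{S}(A / L) = 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $R = R^{S}(A / L)$.
The constant field of each $L'$ satisfies \eqref{eq:field},
so Proposition \ref{prop:compare} gives
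\[
	R = \varinjlim_{L'} \Sha^{1}(L', M) \subset H^{1}(G_{L}, M).
\]
This proves \eqref{it:lieindep} and \eqref{it:lieexp}.
It also shows that the elements of $R$ are trivial on $D_{v} \cap G_{L}$ for every $v$.

For \eqref{it:liefg}, we may replace $\Gamma$ by an open subgroup
and thus assume it is pro-$p$.
By (b), we need to show that $R^{\Gamma}$ is of cofinite type.
Let $C \subset H^{1}(G_{K}, M)$ be the inverse image of $R^{\Gamma}$ under restriction.
By the Hochschild--Serre sequence,
the cokernel of $C \to R^{\Gamma}$ embeds in $H^{2}(\Gamma, M^{G_{L}})$.
In view of (a), it remains to show that $C$ is of cofinite type.

Let $\Gamma_{v}$ be the image of $D_{v}$ in $\Gamma$ and put $M_{v} = M^{D_{v} \cap G_{L}}$.
Localization at $v$ maps $C$ into
\[
	\Ker \bigl( H^{1}(D_{v}, M) \to H^{1}(D_{v} \cap G_{L}, M) \bigr)
	=
	H^{1}(\Gamma_{v}, M_{v}).
\]
If $v$ is unramified in $L$, then $\Gamma_{v}$ is a quotient of $D_{v} / I_{v}$,
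so this group is zero.
We obtain an exact sequence
\[
	0 \to \Sha^{1}(K, M) \to C \to
	\bigoplus_{v \text{ ramified in } L} H^{1}(\Gamma_{v}, M_{v}).
\]
The first term is of cofinite type by Propositions \ref{prop:inertia} and \ref{prop:finite},
and the last is so by (a).
Hence $C$ is of cofinite type.
\end{proof}

Finally, let $k$ be finite again and let $L / K$ be a Galois extension containing $K_{\infty}$.
The limit defining $R^{S}(A / L)$ may be taken over
the finite subextensions of $L / K_{\infty}$,
because a given class fails the local conditions at only finitely many places
and no place splits infinitely in a constant field extension.

\begin{theorem} \label{thm:liefinite}
Suppose that the three hypotheses of Theorem \ref{thm:lie} hold for $L / K$.
Then $R^{S}(A / L)^{\vee}$ is a finitely generated
$\Z_{p}[[\Gal(L / K_{\infty})]]$-module.
If in addition $\Gamma = \Gal(L / K)$ is pro-$p$ and has no element of order $p$,
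then it is a finitely generated torsion $\Z_{p}[[\Gamma]]$-module with $\mu$-invariant zero.
\end{theorem}

\begin{proof}
The first statement is Theorem \ref{thm:lie} for $L / K_{\infty}$.
The second follows from a general fact about such groups $\Gamma$
(\cite[proof of Corollary 3.3]{CS05}):
if $H \subset \Gamma$ is a closed normal subgroup with $\Gamma / H \cong \Z_{p}$,
then a $\Z_{p}[[\Gamma]]$-module that is finitely generated over $\Z_{p}[[H]]$
is torsion and has $\mu$-invariant zero.
\end{proof}


\end{document}
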